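\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varrho}
\newcommand{\tr}{\tilde\varrho}
\newcommand{\hr}{\hat\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the Final Motion of a Gravitating System\\ in Which One Body Contains a Viscous Compressible Fluid}
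\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider any number of point masses and one planet, moving under their Newtonian attraction. The planet is a rigid shell of arbitrary shape enclosing a self-gravitating, viscous, compressible fluid. Kelvin, Darwin and Poincar\'e predicted that tidal friction brings a system of this kind, unless it collides or breaks up, to rotate as a single rigid body. We prove this for all weak solutions of finite energy, without smallness, symmetry, compactness or non-degeneracy assumptions. If the pressure is that of an ideal gas at low density, then either the configuration eventually leaves every compact collision-free set, or the solution converges to one rigid rotation. For the polytropic law, which allows vacuum, bounded collision-free motions approach the set of rigid rotations. For two bodies we give an explicit condition on the data that forces synchronization. For three or more, we show that vacuum-free rigid rotations are unstable.
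\end{abstract}

\section{Introduction}

Tides dissipate energy and conserve angular momentum. From this observation {\sc Kelvin} \cite{TT} and {\sc Darwin} \cite{Da} inferred that a planet and its satellite tend to revolve as parts of one rigid body, and {\sc Poincar\'e} \cite{Po} drew the same conclusion for the whole solar system. The prediction underlies the theory of tidal equilibrium \cite{Co,Hut}. To derive it from the equations of a continuum, one must show three things: that trajectories are compact, that rigid rotations are the only motions free of dissipation, and that a trajectory selects one of them. The last point cannot be settled by counting equilibria, since even for point masses their finiteness is an open problem in general.

The closest rigorous results known to us concern a viscoelastic satellite and one point mass. Bambusi and Haus \cite{BH} proved asymptotic stability of synchronous orbits of a sphere. In \cite{HB} they showed, under a non-degeneracy condition, that an orbit is unbounded, or ends in a collision, or approaches synchronous resonance. Their tool is LaSalle's principle, which presupposes compactness of the trajectory. Scheeres \cite{Sch} and Moeckel \cite{Mo} studied the energy minimizers of systems of rigid bodies, without a dynamical model of dissipation.

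A parallel line of research deals with a single rigid body having a fluid-filled cavity; see \cite{DGMZ} for a liquid and \cite{GMN1,GMN2} for a compressible fluid. Our starting point is the work of Galdi, M\'acha, Ne\v casov\'a and She \cite{GMNS} on a pendulum filled with a compressible fluid. They translate a weak solution in time, so that the dissipation disappears. Following Feireisl and Petzeltov\'a \cite{FP}, they then obtain strong convergence of the density from a Bogovski\u\i\ estimate and a compensated compactness identity. This yields convergence to equilibrium whenever only one steady state has energy not exceeding the initial one.

Here we use that idea to prove the Kelvin--Darwin--Poincar\'e prediction for a planet with a compressible Navier--Stokes core and $N\ge1$ point masses. As far as we know, it has not been proved before for arbitrary $N$ in a continuum model, nor for large weak solutions. Our findings are the following. Along any diverging sequence of times at which the configuration stays bounded and away from collisions, the solution accumulates at a rigid rotation of the whole system, which we call a \emph{locked state} (Theorem \ref{th:lim}). If one such limit is free of vacuum, then the entire trajectory converges to it, at least at an algebraic rate (Theorem \ref{th:main}). Vacuum is always absent when the pressure has a linear part, and then the final motions obey a dichotomy. For $N=1$ it reads: impact, escape or synchronization (Corollary \ref{cor:two}). For $N\ge2$, vacuum-free locked states with non-zero angular momentum are unstable (Corollary \ref{cor:three}).

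The dissipation sees only the velocity of the fluid relative to the shell, so the main task is to make it control the orbits. Compressibility provides the link. The density records the tidal field, and this field determines the positions of the point masses, which are its poles. A kinematic argument in this spirit appears in \cite{HB}. We need a quantitative version (Lemma \ref{lem:win}), which we combine with a \L ojasiewicz--Simon inequality. This takes the place of the uniqueness assumption of \cite{GMNS}.

Two limits of our results should be stated. They apply to every weak solution, but we do not construct such solutions (Remark \ref{rem:ex}). Also, if all limit states contain vacuum, we do not claim convergence to a single one.

Section 2 contains the equations and the notion of weak solution. Section 3 deals with locked states, and Section 4 with the large-time behavior. In Section 5 we draw the consequences for two and for more bodies.

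\section{Formulation of the Problem}

We work in a frame attached to the shell. There the planet occupies a compact set $\cS\subset\R^3$, and the cavity is a bounded Lipschitz domain $\cC\subset\cS$. The density $\vr_s\in L^\infty(\R^3)$ of the shell is non-negative, not identically zero, and vanishes in $\cC$ and outside $\cS$. The fluid has density $\vr$, extended by zero outside $\cC$, and mass $M>0$. We put $\hr=\vr+\vr_s$. The positions of the masses $m_1,\dots,m_N>0$ range in
$$
\cQ=\{q\in(\R^3\setminus\cS)^N:\ q_i\ne q_j\ \text{ for } i\ne j\}.
$$
With the gravitational constant equal to one, set $\cN\sigma=|x|^{-1}*\sigma$ and
$$
\Phi_q(x)=\sum_i\frac{m_i}{|x-q_i|},\qquad
U(\vr,q)=\frac12\int\hr\,\cN\hr+\int\hr\,\Phi_q+\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.
$$

Velocities are measured in the inertial frame in which the barycenter is at rest, and resolved in the frame of the shell. The shell has velocity $\xi+\omega\times x$, the $i$-th mass has velocity $w_i$, and the fluid has velocity
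$$
u=v+\xi+\omega\times x .
$$
The relative velocity $v$ vanishes on $\partial\cC$ and is extended by zero. In $\cC$ we have
\begin{equation}\label{eq:ns}
\begin{split}
&\partial_t\vr+\diver(\vr v)=0,\\
&\partial_t(\vr u)+\diver(\vr v\otimes u)+\vr\,\omega\times u+\nabla p(\vr)=\diver\mathbb S(v)+\vr\nabla(\cN\hr+\Phi_q),
\end{split}
\end{equation}
where $\diver(\vr v\otimes u)=\partial_j(\vr v_ju)$ and
$\mathbb S(v)=\mu(\nabla v+\nabla v^\top)+(\mu_b-\frac23\mu)\diver v\,\mathbb I$, with $\mu>0$, $\mu_b\ge0$. The pressure and its potential are
$$
p(\vr)=a\vr^\gamma+b\vr,\qquad P(\vr)=\frac a{\gamma-1}\vr^\gamma+b\vr\log\vr,\qquad a>0,\ \ b\ge0,\ \ \gamma>\frac32 .
$$
The point masses and the total angular momentum $J$ obey
\begin{equation}\label{eq:ode}
\dot q_i=w_i-\xi-\omega\times q_i,\qquad \dot w_i=-\omega\times w_i+\frac1{m_i}\nabla_{q_i}U,\qquad \dot J=-\omega\times J .
\end{equation}
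In particular $\ell=|J|$ is constant. The equations of the shell are expressed through the total linear and angular momenta:
\begin{equation}\label{eq:con}
\int\hr u+\sum_im_iw_i=0,\qquad \int\hr\,x\times u+\sum_im_i\,q_i\times w_i=J .
\end{equation}
We write $y=(q,w,J)$ and $\eps(t)=\|\nabla v(t)\|_2$. The energy is
$$
E=\frac12\int\hr|u|^2+\frac12\sum_im_i|w_i|^2+\int_\cC P(\vr)-U(\vr,q).
$$
A function $\beta\in C^1[0,\infty)$ is called a \emph{truncation} if $\beta(0)=0$ and $\beta'$ has compact support.

\begin{definition}\label{def}
We say that $(\vr,v,\xi,\omega,y)$ is a weak solution on $I=[0,t_\star)$, $0<t_\star\le\infty$, with initial energy $E_0$, if the following hold.
\begin{itemize}
\item $0\le\vr\in C(I;L^1(\cC))\cap L^\infty_{loc}(I;L^\gamma(\cC))$, $\int\vr=M$, $v\in L^2_{loc}(I;W^{1,2}_0(\cC))$, $\vr|v|^2\in L^\infty_{loc}(I;L^1(\cC))$, and $\xi,\omega\in L^\infty_{loc}(I)$.
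\item $y$ is locally absolutely continuous, $q(t)\in\cQ$ for $t\in I$, and \eqref{eq:ode}, \eqref{eq:con} hold a.e.
\item Equation \eqref{eq:ns}$_2$ holds in $\mathcal D'((0,t_\star)\times\cC)$. For $\beta(\vr)=\vr$ and for every truncation $\beta$,
\begin{equation}\label{eq:ren}
\partial_t\beta(\vr)+\diver(\beta(\vr)v)=(\beta(\vr)-\vr\beta'(\vr))\diver v\quad\text{in }\mathcal D'((0,t_\star)\times\R^3).
\end{equation}
\item $E\le E_0$ a.e., and $E(t)+\int_s^t\!\int\mathbb S(v):\nabla v\le E(s)$ for a.e.\ $s<t$.
\item If $t_\star<\infty$, then $q(t)$ leaves every compact subset of $\cQ$ as $t\to t_\star$.
\end{itemize}
\end{definition}

Here ``leaves'' means that $q(t)$ lies outside the set for all $t$ close to $t_\star$. We identify $E$ with its non-increasing right-continuous representative. Then, for $0<s<t<t_\star$,
\begin{equation}\label{eq:en}
E(t)+\mu\int_s^t\eps^2\le E(s).
\end{equation}

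\begin{remark}\label{rem:ex}\rm
This is the Lions--Feireisl notion of solution \cite{FNP}. For a body alone and without self-gravitation, weak solutions are constructed in \cite{GMN2}. The terms added here are of lower order and we expect that construction to extend, but we have not carried this out. No statement below depends on it.
\end{remark}

\section{Steady states}

\subsection{Characterization}

By \eqref{eq:en}, a time-independent weak solution has $v=0$. Hence $u=\xi+\omega\times x$, and $-\omega\times u=\nabla\frac12|u|^2$. Such a solution, called a \emph{locked state}, is characterized by \eqref{eq:con} and
\begin{equation}\label{eq:lock}
\begin{gathered}
\nabla p(\vr)=\vr\nabla F\ \text{ in }\cC,\qquad F=\cN\hr+\Phi_q+\tfrac12|u|^2,\\
w_i=u(q_i),\qquad m_i\,\omega\times w_i=\nabla_{q_i}U,\qquad \omega\times J=0 .
\end{gathered}
\end{equation}
The first relation in \eqref{eq:con} gives $u=\omega\times(x-c)$, with $c$ the barycenter. Thus shell, fluid and point masses rotate together, uniformly, about an axis fixed in space.

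Since $\gamma>3/2$, we may fix $r>3$ such that $\nabla\cN:L^\gamma(\cC)\to L^r(\cC)$ is compact.

\begin{lemma}\label{lem:reg}
The density of a locked state is continuous on $\overline\cC$. The H\"older seminorm of order $1-3/r$ of $P'(\max\{\vr,k\})$ is at most $C\|\nabla F\|_r$, for every $k>0$. If $b>0$, then $\min\vr>0$. Whenever $\min\vr>0$, we have $P'(\vr)=\lambda+F$ for a constant $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:lock}, $p(\vr)\in W^{1,1}(\cC)$. Since $P''(\vr)=p'(\vr)/\vr$, the function $P'(\max\{\vr,k\})$ is a Lipschitz function of $p(\vr)$, and its gradient is $1_{\{\vr>k\}}\nabla F$. Morrey's inequality gives the H\"older bound, and continuity of $\vr$ follows as $k\to0$. If $b>0$, then $P'(0+)=-\infty$. As the oscillation of $P'(\max\{\vr,k\})$ is bounded independently of $k$ and $M>0$, the density cannot vanish. The last claim follows by taking $k<\min\vr$.
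\end{proof}

\subsection{A gradient inequality}

For a rigid field $u'=\xi'+\omega'\times x$ define
$$
\cR(\vr;q,J,\xi',\omega')=J\cdot\omega'-\frac12\int\hr|u'|^2-\frac12\sum_im_i|u'(q_i)|^2+\int_\cC P(\vr)-U(\vr,q).
$$
Expanding the squares and using \eqref{eq:con}, we find, for any $u'$,
\begin{equation}\label{eq:dec}
E=\cR(\vr;q,J,\xi',\omega')+\frac12\int\hr|u-u'|^2+\frac12\sum_im_i|w_i-u'(q_i)|^2 .
\end{equation}

Fix a locked state with $\min\vr_*>0$. Its components carry the subscript $*$, and $E_*$ is its energy. Consider the variable $z=(q,J,\xi,\omega,\lambda,\sigma)$, with $\lambda\in\R$ and $\sigma\in L^2(\cC)$, near $z_*=(q_*,J_*,\xi_*,\omega_*,\lambda_*,\vr_*)$. Here $J$ ranges in an analytic chart of the sphere $|J|=|J_*|$, and is omitted if $J_*=0$. Thus $z$ belongs to a space $X=\R^n\times L^2(\cC)$. Put
$$
\Psi_z=\lambda+\cN(\vr_s+\sigma)+\Phi_q+\tfrac12|\xi+\omega\times x|^2,\qquad \vr_z=(P')^{-1}(\Psi_z),
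$$
$$
f(z)=\cR(0;q,J,\xi,\omega)+\lambda M+\frac12\int\sigma\,\cN\sigma-\int_\cC p(\vr_z).
$$
The maps $z\mapsto\Psi_z$ and $z\mapsto\vr_z$ are analytic into $C(\overline\cC)$, because $\cN:L^2(\cC)\to C(\overline\cC)$ is bounded and $\min\vr_*>0$. So $f$ is analytic.

Let $H(\vr|\tr)=P(\vr)-P(\tr)-P'(\tr)(\vr-\tr)$. Since $P(\vr)-\vr\Psi_z=H(\vr|\vr_z)-p(\vr_z)$, every density of mass $M$ satisfies
\begin{equation}\label{eq:red}
\cR(\vr;q,J,\xi,\omega)=f(z)+\int_\cC H(\vr|\vr_z)-\frac12\int(\vr-\sigma)\,\cN(\vr-\sigma).
\end{equation}
The last integral is non-negative.

Equip $X$ with the continuous, positive definite form $(\cdot,\cdot)$ given by the Euclidean product on $\R^n$ and by $\int\sigma\,\cN\sigma'$ on $L^2(\cC)$. The derivative of $p\circ(P')^{-1}$ is $(P')^{-1}$. Hence the gradient of $f$ for this form is
\begin{equation}\label{eq:grad}
\cM(z)=\Big(\nabla_{(q,J,\xi,\omega)}\cR(\vr;q,J,\xi,\omega)\big|_{\vr=\vr_z},\ \ M-\int\vr_z,\ \ \sigma-\vr_z\Big)\in X .
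\end{equation}
At any state satisfying \eqref{eq:ode} and \eqref{eq:con}, with its own $\xi$ and $\omega$, we compute
\begin{equation}\label{eq:dR}
\begin{gathered}
\nabla_\xi\cR=\int\vr v+\sum_im_i\dot q_i,\qquad \nabla_\omega\cR=\int\vr\,x\times v+\sum_im_i\,q_i\times\dot q_i,\\
\nabla_{q_i}\cR=-m_i(\dot w_i+\omega\times\dot q_i),\qquad |\nabla_J\cR|\le C|\omega\times J|=C|\dot J| .
\end{gathered}
\end{equation}
Therefore $\cM(z_*)=0$, and $f(z_*)=E_*$ by \eqref{eq:dec} and \eqref{eq:red}. The same is true of any other vacuum-free locked state, with the same $M$ and $|J|$, whose $z$ lies in the domain of $f$: it is a zero of $\cM$, and the value of $f$ there is its energy.

\begin{lemma}\label{lem:loj}
There is $\vartheta\in(0,\frac12)$ such that $|f(z)-E_*|^{1-\vartheta}\le C\|\cM(z)\|_X$ for $z$ near $z_*$.
\end{lemma}

\begin{proof}
We follow Simon \cite{Si}. Translate $z_*$ to $0$. The operator $A=D\cM(0)$ is symmetric for $(\cdot,\cdot)$, and it is a compact perturbation of the identity. Let $\Pi$ be the $(\cdot,\cdot)$-orthogonal projection onto the finite-dimensional space $\ker A$. If $(\Pi+A)z=0$, pairing with $\Pi z$ gives $\Pi z=0$, and then $z=0$. So $\Pi+A$ is invertible, and $\Pi+\cM$ has an analytic local inverse $\Theta$.

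Put $z'=\Theta(\Pi z)$. As $z=\Theta(\Pi z+\cM(z))$, we have $\|z-z'\|\le C\|\cM(z)\|$. Thus $\|\cM\|\le C\|\cM(z)\|$ on the segment $[z,z']$, and $|f(z)-f(z')|\le C\|\cM(z)\|^2$. The gradient of the analytic function $f\circ\Theta|_{\ker A}$ at $\Pi z$ is also bounded by $C\|\cM(z)\|$. \L ojasiewicz's inequality \cite{Lo} in $\ker A$ gives $|f(z')-E_*|^{1-\vartheta}\le C\|\cM(z)\|$, and we may decrease $\vartheta$ so that $\vartheta<\frac12$.
\end{proof}

\subsection{Three or more bodies}

The next lemma is the counterpart of Moeckel's theorem for rigid bodies \cite{Mo}, and the proof adapts his idea.

\begin{lemma}\label{lem:mo}
Let $N\ge2$ and consider a locked state with $\ell=|J_*|>0$. Arbitrarily close to it there are states with $\vr=\vr_*$ and $v=0$ that satisfy \eqref{eq:con}, $|J|=\ell$ and $E<E_*$.
\end{lemma}

\begin{proof}
Keep $\vr=\vr_*$ and vary $q$. Let $\mathbb J(q)$ be the inertia tensor of the system about its barycenter. Put $e=J_*/\ell$ and $I(q)=e\cdot\mathbb J(q)e$. Let the whole system rotate about its barycenter with angular velocity $\ell e/|\mathbb J(q)e|$. Then $|J|=\ell$, and the kinetic energy is at most $\ell^2/(2I(q))$. At $q_*$ equality holds and we recover the locked state. It thus suffices to show that $q_*$ is not a local minimum of $\ell^2/(2I(q))-U(\vr_*,q)$.

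Identify $e^\perp$ with $\mathbb C$, and let $\zeta_j$ be the projection of $q_{*j}-c$ on $e^\perp$. Since $N\ge2$, there is $(h_j)\in\mathbb C^N\setminus\{0\}$ with $\sum_jm_j\bar\zeta_jh_j=0$. Consider the four displacements
$$
(h_j),\qquad (\mathrm ih_j),\qquad ((\operatorname{Re}h_j)e),\qquad ((\operatorname{Im}h_j)e).
$$
The first derivative of $I$ vanishes along each of them. Its second derivative is zero along the last two. Along the first two it equals
$$
2\sum_jm_j|h_j|^2-\frac{2\,|\sum_jm_jh_j|^2}{\int\hr_*+\sum_jm_j}>0 .
$$
Each $q$-dependent term of $U$ is a harmonic function of one $q_j$ or of one difference $q_i-q_j$. The sum of its four second derivatives is a multiple of its Laplacian, hence zero. So the four second derivatives of $\ell^2/(2I)-U$ have a negative sum.
\end{proof}

\section{Global behavior of weak solutions}

\subsection{Global estimates}

Consider a weak solution on a time interval during which $q$ stays in a compact set $K\subset\cQ$. Constants may depend on $K$, $E_0$, $\ell$ and the physical parameters. We have
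$$
\int\vr\,\cN\vr\le C\|\vr\|_{6/5}^2\le C\Big(\int\vr^\gamma\Big)^{\frac1{3(\gamma-1)}},
$$
and the last exponent is less than one. The form $\int\vr_s|\xi+\omega\times x|^2$ is positive definite. Hence $E\le E_0$ implies
\begin{equation}\label{eq:bd}
|E|+\|\vr\|_\gamma+\|\sqrt\vr\,u\|_2+\|\vr u\|_{6/5}+|\xi|+|\omega|+|y|+|\dot y|\le C .
\end{equation}
Consequently, for every compact $K\subset\cQ$ there is $\tau_0>0$ such that $q(t_0)\in K$ forces $q(t)$ to remain in a fixed larger compact set for $|t-t_0|\le\tau_0$. We shall also use $\|v\|_6\le C\eps$.

Let $\|g\|_{-1}=\sup\{\int_\cC g\chi:\|\chi\|_{W^{1,\infty}(\cC)}\le1\}$. By \eqref{eq:ren}, for $\beta(\vr)=\vr$ and for every truncation,
\begin{equation}\label{eq:slow}
\|\beta(\vr(t))-\beta(\vr(s))\|_{-1}\le C_\beta\int_s^t\eps .
\end{equation}

Relations \eqref{eq:con} form a linear system for $(\xi,\omega)$. Its matrix is that of the form $\int\hr|\xi+\omega\times x|^2$, which is uniformly positive. Let $\Gamma(y,\vr)$ be its solution when $v$ is replaced by $0$. Let $\cF(y,\vr)$ be the right-hand side of \eqref{eq:ode} with $(\xi,\omega)=\Gamma(y,\vr)$. Then
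\begin{equation}\label{eq:froz}
|(\xi,\omega)-\Gamma(y,\vr)|+|\dot y-\cF(y,\vr)|\le C\eps .
\end{equation}
Both maps are smooth in $y$. They depend on $\vr$ only through its integrals against smooth functions, so they and their $y$-derivatives are Lipschitz in $\vr$ for $\|\cdot\|_{-1}$.

We use the Bogovski\u\i\ operator \cite{GHH}. For $1<s<\infty$ it maps $L^s(\cC)$-functions of zero mean boundedly into $W_0^{1,s}(\cC)$ and inverts the divergence. It also maps the elements of $(W^{1,s'}(\cC))^*$ that annihilate constants boundedly into $L^s(\cC)$. Denote by $[g]$ the mean of $g$ over $\cC$, and by $\cB g$ the result of applying this operator to $g-[g]$. By Sobolev's inequality and \eqref{eq:ren},
\begin{equation}\label{eq:bog}
\|\cB g\|_\infty\le C\|g\|_4,\qquad \|\partial_t\cB\beta(\vr)\|_6\le C_\beta\,\eps\quad\text{for every truncation }\beta .
\end{equation}

Equation \eqref{eq:ns}$_2$ may be tested with any $\phi$ of compact support in time such that
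$$
\phi\in L^\infty(W^{1,s}_0)\ \text{ for all } s<\infty,\qquad \diver\phi\in L^\infty,\qquad \partial_t\phi\in L^2(L^6).
$$
To see this, mollify the equation in time. The gradient of the mollified pressure lies in $W^{-1,s}(\cC)$ for some $s>1$, so this pressure lies in $L^s(\cC)$ by Ne\v cas' theorem. We may therefore test with $\phi$, and then remove the mollification by dominated convergence. The convective term causes no difficulty, because $1/\gamma+1/3<1$.

\subsection{Limit of the pressure term}

Given a locked state, we measure the distance from it by
$$
d(t)=\|\vr-\vr_*\|_\gamma+\|\sqrt\vr\,v\|_2+|y-y_*|+|\xi-\xi_*|+|\omega-\omega_*| .
$$

\begin{theorem}\label{th:lim}
Let $b\ge0$ and $t_\star=\infty$. Suppose that $t_n\to\infty$ and that $q(t_n)$ lies in a compact subset of $\cQ$. Then $\eps\in L^2(0,\infty)$. Moreover, there are a subsequence and a locked state, with $|J_*|=\ell$ and $E_*=\lim_{t\to\infty}E(t)$, such that
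$$
\esssup_{|t-t_n|\le\tau}d(t)\to0\qquad\text{for every }\tau>0 .
$$
In particular, a motion that remains in a compact subset of $\cQ$ approaches the set of locked states.
\end{theorem}

\begin{proof}
Choose $\tau_0$ for a compact neighborhood of the given compact set, and put $I=[-\tau_0,\tau_0]$. The subscript $n$ denotes translation in time by $t_n$. The bounds \eqref{eq:bd} hold on $t_n+I$. Thus $E$ is bounded below, $\eps\in L^2(0,\infty)$, and $v_n\to0$ in $L^2(I;W^{1,2}_0)$.

Pass to a subsequence such that $y_n\to y$ uniformly and $\vr_n(0)$ generates a Young measure $\nu_x$, with mean $\vr_*(x)$. By \eqref{eq:slow}, for any $s_n\in I$ and any truncation $\beta$,
\begin{equation}\label{eq:ym}
\vr_n(s_n)\rightharpoonup\vr_*,\qquad \beta(\vr_n(s_n))\rightharpoonup\bar\beta:=\langle\nu_x,\beta\rangle\qquad\text{in }L^\gamma(\cC).
\end{equation}
By \eqref{eq:froz}, $(\xi_n,\omega_n)\to(\xi,\omega):=\Gamma(y,\vr_*)$ in $L^2(I)$, and $\dot y=\cF(y,\vr_*)$. So the limits $y,\xi,\omega$ are smooth in time. Put
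$$
G(t,x)=\nabla\cN\hr_*+\nabla\Phi_{q(t)}-\dot\xi-\dot\omega\times x-\omega\times(\xi+\omega\times x).
$$

\emph{Step 1: strong convergence of the density.} This step is the argument of \cite{FP,GMNS}. Test \eqref{eq:ns}$_2$ with $\theta(t)\cB\beta(\vr_n)$, where $\theta\ge0$ is smooth and supported in the interior of $I$. The viscous and convective terms tend to zero, and by \eqref{eq:bog} so does the term containing $\partial_t\cB\beta(\vr_n)$. Moreover, $\cB\beta(\vr_n)\to\cB\bar\beta$ uniformly, and $\nabla\cN\vr_n(t)\to\nabla\cN\vr_*$ in $L^r$. Hence
\begin{equation}\label{eq:pl}
\lim_{n\to\infty}\iint\theta\,p(\vr_n)\big(\beta(\vr_n)-[\beta(\vr_n)]\big)=-\iint\theta\,\vr_*G\cdot\cB\bar\beta .
\end{equation}
Take $0\le\beta\le1$, equal to $0$ on $[0,k]$ and to $1$ on $[2k,\infty)$. Then $\|\beta(\vr_n)\|_1\le M/k$, and \eqref{eq:pl}, \eqref{eq:bog} give
\begin{equation}\label{eq:ui}
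\limsup_{n\to\infty}\iint_{\{\vr_n>2k\}}\theta\,p(\vr_n)\le C_\theta\,k^{-1/4}\qquad(k\ge1).
\end{equation}
By \eqref{eq:ym} and \eqref{eq:ui}, $p(\vr_n)$ and $p(\vr_n)\beta(\vr_n)$ converge weakly in $L^1$, locally in time. Their limits $\bar p=\langle\nu_x,p\rangle$ and $\langle\nu_x,p\beta\rangle$ do not depend on $t$. The limit of the momentum equation is
\begin{equation}\label{eq:stat}
\nabla\bar p=\vr_*\,G(t,\cdot)\qquad\text{for all }t\in I .
\end{equation}
In particular $\bar p\in W^{1,s}(\cC)$ for some $s>1$. Test \eqref{eq:stat} with $\theta\cB\bar\beta$ and compare with \eqref{eq:pl}. We obtain
$$
\int_\cC\iint\big(p(\rho)-p(\rho')\big)\big(\beta(\rho)-\beta(\rho')\big)\,{\rm d}\nu_x(\rho)\,{\rm d}\nu_x(\rho')\,{\rm d}x=0 .
$$
Use non-decreasing truncations that are strictly increasing on $[0,k]$, for $k=1,2,\dots$ It follows that $\nu_x$ is a Dirac mass for a.e.\ $x$. Thus $\bar p=p(\vr_*)$, and $\vr_n(t)\to\vr_*$ in $L^1(\cC)$, uniformly on $I$, by \eqref{eq:ym}. By \eqref{eq:ui}, the convergence also holds in $L^\gamma$ in space and time, locally in the interior of $I$.

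\emph{Step 2: the limit is locked.} Let $t,t'\in I$. The field $G(t,\cdot)-G(t',\cdot)$ is the sum of $\nabla\Phi_{q(t)}-\nabla\Phi_{q(t')}$ and an affine field. It is therefore analytic on the connected set obtained by removing the points $q_i(t)$, $q_i(t')$ from $\R^3$. By \eqref{eq:stat} it vanishes on $\{\vr_*>0\}$, which has positive measure, so it vanishes identically. The poles of $\Phi_{q(t)}$ and $\Phi_{q(t')}$ must then coincide. As $q$ is continuous, it is constant.

It follows that the affine part of $G$ is independent of $t$. The symmetric part of its gradient is $|\omega|^2\mathbb I-\omega\otimes\omega$, so $\omega$ is constant. Now $w_i=\xi+\omega\times q_i$, and \eqref{eq:con} shows that $\xi$, $w$ and $J$ are constant too. We have obtained \eqref{eq:con} and \eqref{eq:lock}.

\emph{Step 3: conclusion.} Each term of the energy converges in $L^1$, locally in the interior of $I$. So $E_*=\lim_{t\to\infty}E(t)$. Repeat the argument at the times $t_n\pm\tau_0$, $t_n\pm2\tau_0$, and so on. The intervals overlap, so the limit is always the same. Hence $|y-y_*|+\|\vr-\vr_*\|_1\to0$ uniformly for $|t-t_n|\le\tau$.

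Finally, let $|s_n-t_n|\le\tau$, with $s_n$ outside a fixed null set. Apply \eqref{eq:dec} at $s_n$ with $u'=\xi_*+\omega_*\times x$. All terms of $\cR$ converge, except possibly $\int\vr^\gamma$, which is lower semicontinuous. Since $E(s_n)\to E_*$, we get $\|\vr(s_n)\|_\gamma\to\|\vr_*\|_\gamma$ and $\int\hr|u-u'|^2\to0$. This gives $d(s_n)\to0$.
\end{proof}

\subsection{Motion near a locked state}

\begin{lemma}\label{lem:win}
Fix a weak solution and a locked state with $\min\vr_*>0$ and $|J_*|=\ell$. There are $\eta,C>0$ with the following property. Let $I=[t_0,t_0+3]\subset(0,t_\star)$ and $\delta=(\int_I\eps^2)^{1/2}$, and suppose that
\begin{equation}\label{eq:near}
\delta\le\eta,\qquad \sup_I\big(|y-y_*|+\|\vr-\vr_*\|_1\big)\le\eta .
\end{equation}
Then, with $\vartheta$ as in Lemma \ref{lem:loj},
\begin{equation}\label{eq:win}
\sup_I\big(|y-y(t_0)|+\|\vr-\vr(t_0)\|_{-1}\big)\le C\delta,\qquad E(t_0+3)-E_*\le C\delta^{\frac1{1-\vartheta}} .
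\end{equation}
\end{lemma}

\begin{proof}
Shift time so that $t_0=0$. The symbol $o(1)$ refers to $\eta\to0$. Put $y^0=y(0)$, $\vr^0=\vr(0)$, and
$$
(\xi^0,\omega^0)=\Gamma(y^0,\vr^0),\qquad u^0=\xi^0+\omega^0\times x,\qquad \tilde v=u-u^0,\qquad \alpha=|\cF(y^0,\vr^0)| .
$$
Then $\alpha\le C\eta$, because $\cF(y_*,\vr_*)=0$. Let $\kappa(t)=\alpha+\delta+\eps(t)$. From \eqref{eq:slow}, \eqref{eq:froz} and Gronwall's lemma,
\begin{equation}\label{eq:gr}
\sup_I|y-y^0|\le C(\alpha+\delta),\qquad |\dot y|+|\xi-\xi^0|+|\omega-\omega^0|+\|\tilde v\|_6\le C\kappa .
\end{equation}
The main point is to prove that $\alpha\le C\delta$.

\emph{Step 1: a comparison density.} Let $k=2\max\vr_*+2$. Take a concave non-decreasing truncation that equals the identity on $[0,k]$, and denote by $T=T(t,x)$ its composition with $\vr$. Set
$$
\sigma=\int_1^2T\,{\rm d}t,\qquad \Psi=\lambda+\cN(\vr_s+\sigma)+\Phi_{q^0}+\tfrac12|u^0|^2,\qquad \tr=(P')^{-1}(\Psi).
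$$
The function $\sigma$ is bounded, and $\|\sigma-\vr_*\|_1\le\eta$. So we can choose $\lambda=\lambda_*+o(1)$ such that $\int\tr=M$. Then $\|\tr-\vr_*\|_\infty=o(1)$, and $\tr$ is bounded in $W^{1,\infty}(\cC)$. Write
$$
H=H(\vr|\tr),\qquad \cH(t)=\int_\cC H,\qquad \pi=p(\vr)-p(\tr)-p'(\tr)(\vr-\tr).
$$
The function $H$ is comparable with $|\vr-\tr|^2$ where $\vr\le k$, and with $\vr^\gamma$ where $\vr>k$. Hence $\cH\le C$ and
\begin{equation}\label{eq:H}
|T-\tr|^2+|\pi|+(\vr-T)+(\vr-T)^{3/2}\le CH,\qquad (p(\vr)-p(\tr))(T-\tr)\ge H/C .
\end{equation}
Splitting $\vr=T+(\vr-T)$ and using the Hardy--Littlewood--Sobolev inequality, we get
$$
\|\vr\nabla\cN(\vr-T)\|_1\le C\|\vr-T\|_1+C\|\vr-T\|_{3/2}^2\le C\cH .
$$
Also, \eqref{eq:ren} gives $\|\partial_t\nabla\cN T\|_6\le C\eps$, and so $\|\nabla\cN(T-\sigma)\|_6\le C\delta$ on $I$.

Subtract $u^0$ times the continuity equation from the momentum equation. The result is
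$$
\partial_t(\vr\tilde v)+\diver(\vr v\otimes\tilde v)+\nabla p(\vr)=\diver\mathbb S(v)+\vr\nabla\Psi+\vr g+\vr\nabla\cN(\vr-T),
$$
where
$$
g=\nabla(\Phi_q-\Phi_{q^0})+\nabla\cN(T-\sigma)-\omega^0\times v-\omega\times\tilde v-(\omega-\omega^0)\times u^0,\qquad \|g\|_6\le C\kappa .
$$
We test this equation with $\psi/\tr$. This weighting is used for fixed potentials in \cite{SX}, where it is attributed to Kang, Peng and Xiong. We have $\nabla p(\tr)=\tr\nabla\Psi$, and
$$
(p(\vr)-p(\tr))\diver\frac\psi\tr+(\vr-\tr)\nabla\Psi\cdot\frac\psi\tr=\frac{p(\vr)-p(\tr)}{\tr}\diver\psi+\pi\,\psi\cdot\nabla\frac1\tr .
$$
Therefore
\begin{multline}\label{eq:key}
\Big|\iint\frac{p(\vr)-p(\tr)}\tr\diver\psi+\frac\vr\tr\big(\tilde v\cdot\partial_t\psi+g\cdot\psi\big)+\big(\vr v\otimes\tilde v-\mathbb S(v)\big):\nabla\frac\psi\tr\Big|\\
\le C\int_I\cH\,\|\psi\|_\infty\,{\rm d}t .
\end{multline}

\emph{Step 2: the density.} Take $\psi=\theta^2\psi_1$, where $\psi_1=\cB(T-\tr)$, $\theta\in C_c^\infty(0,3)$, $0\le\theta\le1$, and $\theta=1$ on $[1,2]$. Then
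$$
\|\psi_1\|_{W^{1,2}}\le C\cH^{1/2},\qquad \|\psi_1\|_\infty=o(1),\qquad \|\partial_t\psi_1\|_6\le C\eps,\qquad \|\psi_1\|_{W^{1,s}}\le C_s .
$$
The mean value $[T-\tr]=-[\vr-T]$ is bounded both by $C\cH$ and by $C\eta$. Moreover, $\|p(\vr)-p(\tr)\|_1\le C\cH+o(1)$. So the product of these two quantities is $o(1)\cH$. By \eqref{eq:H}, the first term in \eqref{eq:key} is at least $(1/C-o(1))\int\theta^2\cH$.

The right-hand side of \eqref{eq:key} is $o(1)\int\theta^2\cH$. Since $\|\vr\|_{3/2}\le C$, the remaining terms are bounded by $C\int_I(\kappa^2+\kappa\,\theta\cH^{1/2})$. For small $\eta$ we conclude that
\begin{equation}\label{eq:B}
\int_1^2\cH\,{\rm d}t\le C(\alpha+\delta)^2 .
\end{equation}

\emph{Step 3: the orbits.} We claim that $\alpha\le C\delta$ if $\eta$ is small. Otherwise there is a sequence of intervals along which $\eta\to0$, $\alpha>0$ and $\delta/\alpha\to0$. We omit its index. By \eqref{eq:slow}, \eqref{eq:froz} and \eqref{eq:gr}, a subsequence of $(y-y^0)/\alpha$ converges uniformly to a function $Y=(Q,W,\Lambda)$ with
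\begin{equation}\label{eq:lin}
\dot Y=Y_1+D_y\cF(y_*,\vr_*)Y,\qquad Y(0)=0,\qquad |Y_1|=1 .
\end{equation}
Here $Y_1$ is the limit of $\cF(y^0,\vr^0)/\alpha$. Likewise, $(\xi-\xi^0,\omega-\omega^0)/\alpha$ converges in $L^2(I)$ to $(\Xi,\Omega)=D_y\Gamma(y_*,\vr_*)Y$. Put
$$
\cU=\Xi+\Omega\times x,\qquad u_*=\xi_*+\omega_*\times x,\qquad \Phi'_Q=\sum_im_i\frac{Q_i\cdot(x-q_{*i})}{|x-q_{*i}|^3}.
$$
In $L^2(I;L^6(\cC))$ we then have $\tilde v/\alpha\to\cU$ and
$$
g/\alpha\to\nabla\Phi'_Q-\omega_*\times\cU-\Omega\times u_*=\nabla(\Phi_Q'+u_*\cdot\cU).
$$
Also, $\vr/\tr\to1$ in $L^\infty(I;L^{6/5}(\cC))$.

In \eqref{eq:key} take $\psi=\theta(t)\psi_0(x)$, with $\theta\in C_c^\infty(1,2)$ and $\psi_0\in C_c^\infty(\cC)$. The viscous and convective terms are $o(\alpha)$. By \eqref{eq:B}, the right-hand side is $O(\alpha^2)$, and the first term equals
$$
\iint\theta\,P''(\tr)(\vr-\tr)\diver\psi_0+O(\alpha^2).
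$$
This integral vanishes if $\diver\psi_0=0$. It is $O(\delta)$ if $\int\theta=0$, by \eqref{eq:slow} and the Lipschitz bound on $\tr$. In both cases, dividing \eqref{eq:key} by $\alpha$ and passing to the limit gives
$$
\iint\theta\,\mathcal G\cdot\psi_0=0,\qquad\text{where}\quad \mathcal G=\nabla(\Phi'_Q+u_*\cdot\cU)-\partial_t\cU .
$$
The first case yields $\operatorname{curl}\mathcal G=-2\dot\Omega=0$ on $(1,2)$. The second yields $\partial_t\mathcal G=0$ in $(1,2)\times\cC$. Thus $\nabla\Phi'_{\dot Q}$ is affine in $\cC$, and by analyticity in $\R^3\setminus\{q_{*1},\dots,q_{*N}\}$. But it is unbounded near $q_{*i}$ unless $\dot Q_i=0$. Hence $\dot Q=0$ on $(1,2)$.

Since $Y$ is analytic in $t$ and $Y(0)=0$, we obtain $Q\equiv0$ and $\Omega\equiv0$. The $q_i$-component of \eqref{eq:lin} now says that $W_i-\Xi$ is constant, hence zero. The linearization of the first relation in \eqref{eq:con} gives $(\int\hr_*+\sum_im_i)\Xi=0$, and that of the second then gives $\Lambda=0$. So $Y\equiv0$, which contradicts $|Y_1|=1$. The claim is proved. With \eqref{eq:slow} and \eqref{eq:gr}, it gives the first bound in \eqref{eq:win}.

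\emph{Step 4: the energy.} By \eqref{eq:B} there is $t_1\in(1,2)$, outside any prescribed null set, such that $\cH(t_1)+\eps(t_1)^2\le C\delta^2$. Let $z$ consist of the values of $q,J,\xi,\omega$ at $t_1$, together with $\lambda$ and $\sigma$ from Step 1. Then $\|z-z_*\|_X=o(1)$. By \eqref{eq:gr}, $|\dot y(t_1)|\le C\delta$ and $\|\vr_z-\tr\|_\infty\le C\delta$. By \eqref{eq:H} and \eqref{eq:B},
$$
\int_\cC H(\vr(t_1)|\vr_z)\le C\delta^2,\qquad \|\vr(t_1)-\vr_z\|_1+\|\sigma-\vr_z\|_2\le C\delta .
$$
Apply \eqref{eq:dec} with $(\xi',\omega')=(\xi,\omega)$, and then \eqref{eq:red}. This gives
$$
E(t_1)\le f(z)+\int_\cC H(\vr|\vr_z)+\frac12\int\vr|v|^2+\frac12\sum_im_i|\dot q_i|^2\le f(z)+C\delta^2 .
$$
The derivatives \eqref{eq:dR} are $O(\delta)$ at $t_1$, and replacing $\vr(t_1)$ by $\vr_z$ changes them by $O(\delta)$. So $\|\cM(z)\|_X\le C\delta$ by \eqref{eq:grad}. Lemma \ref{lem:loj} and the monotonicity of $E$ give the second bound in \eqref{eq:win}.
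\end{proof}

\subsection{Large-time behavior}

We can now prove our main result.

\begin{theorem}\label{th:main}
Consider any weak solution.
\begin{itemize}
\item[\rm(a)] Let $b\ge0$, and suppose that one of the locked states furnished by Theorem \ref{th:lim} satisfies $\min\vr_*>0$. Then, for some $C,\varsigma>0$,
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\esssup_{s>t}d(s)=0,\qquad |y(t)-y_*|+E(t)-E_*\le Ct^{-\varsigma}\quad\text{for large }t .
\end{equation}
\item[\rm(b)] Let $b>0$. Then either $q(t)$ leaves every compact subset of $\cQ$ as $t\to t_\star$, or $t_\star=\infty$ and \eqref{eq:main} holds for a locked state.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Put $d_0(t)=|y(t)-y_*|+\|\vr(t)-\vr_*\|_{-1}$, so that $d_0(t_n)\to0$. There are $\eta',t'>0$ such that \eqref{eq:near} holds on $[t_0,t_0+3]$ whenever $t_0\ge t'$ and $d_0(t_0)\le\eta'$. Indeed, let $s_n\to\infty$ and $d_0(s_n)\to0$. Any locked state given by Theorem \ref{th:lim} along $(s_n)$ is the present one, so \eqref{eq:near} holds on $[s_n,s_n+3]$ for large $n$.

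Fix $n$ large, and set
$$
e_j=E(t_n+3j)-E_*\ge0,\qquad \Delta_j=(e_j-e_{j+1})^{1/2}.
$$
Suppose that $d_0(t_n+3j)\le\eta'$ for $0\le j\le j_0$. For these $j$, Lemma \ref{lem:win} and \eqref{eq:en} show that $d_0$ varies by at most $C\Delta_j$ on the $j$-th interval, and that
\begin{equation}\label{eq:rec}
e_{j+1}^{1-\vartheta}\le C\Delta_j .
\end{equation}
We sum as in \cite{ABS}. By concavity and \eqref{eq:rec},
$$
\Delta_{j+1}^2\le\vartheta^{-1}e_{j+1}^{1-\vartheta}\big(e_{j+1}^\vartheta-e_{j+2}^\vartheta\big)\le C\Delta_j\big(e_{j+1}^\vartheta-e_{j+2}^\vartheta\big).
$$
Hence $\Delta_{j+1}\le\frac12\Delta_j+C(e_{j+1}^\vartheta-e_{j+2}^\vartheta)$, and
$$
\sum_{j\le j_0}\Delta_j\le2\Delta_0+Ce_0^\vartheta\le Ce_0^\vartheta .
$$
It follows that $d_0(t_n+3j_0+3)\le d_0(t_n)+Ce_0^\vartheta$. This is at most $\eta'$ if $n$ is large, independently of $j_0$. By induction, the estimates hold for all $j$.

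Thus $\sup_{t\ge t_n}d_0(t)\le d_0(t_n)+C(E(t_n)-E_*)^\vartheta\to0$ as $n\to\infty$. Theorem \ref{th:lim} upgrades this to the first statement in \eqref{eq:main}. Starting the summation at any large time $t$ gives $d_0(t)\le C(E(t)-E_*)^\vartheta$. Finally, \eqref{eq:rec} reads $e_{j+1}^{2-2\vartheta}\le C(e_j-e_{j+1})$, which implies $e_j\le Cj^{-1/(1-2\vartheta)}$. This proves the rate.

(b) If the first alternative fails, then $t_\star=\infty$ by Definition \ref{def}, and Theorem \ref{th:lim} applies. The limit has $\min\vr_*>0$ by Lemma \ref{lem:reg}, so (a) applies.
\end{proof}

\begin{remark}\rm
Compressibility is essential. Fill a spherically symmetric shell with a homogeneous incompressible liquid. The planet then attracts like a point mass, and the tidal field is absorbed by the pressure. Every collision-free Keplerian ellipse, travelled without spin, is a solution with $v=0$. By Theorem \ref{th:lim}, no such eccentric motion survives when the fluid is compressible.
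\end{remark}

\section{Some consequences}

We first consider one companion, of mass $m$. Let $\cS\subset\{|x|\le R\}$, let $M_p=\int\hr$ be the mass of the planet, and let
$$
E_p=\inf\Big\{\int_\cC P(\vr)-\frac12\int\hr\,\cN\hr:\ \vr\ge0,\ \int_\cC\vr=M\Big\}
$$
be the least energy of the planet in isolation.

\begin{corollary}\label{cor:two}
Let $N=1$ and $b>0$. As $t\to t_\star$, every weak solution has exactly one of the following behaviors:
\begin{itemize}
\item[\rm(i)] impact, that is, $\dist(q(t),\cS)\to0$;
\item[\rm(ii)] escape, that is, $|q(t)|\to\infty$;
\item[\rm(iii)] synchronization, that is, $t_\star=\infty$ and \eqref{eq:main} holds for a locked state.
\end{itemize}
Case {\rm(iii)} occurs whenever
\begin{equation}\label{eq:hill}
E_0<E_p,\qquad |q(0)|>2R,\qquad \ell^2\ge2mM_p(M_p+4m)R .
\end{equation}
\end{corollary}

\begin{proof}
A continuous curve that leaves every compact subset of $\R^3\setminus\cS$ satisfies (i) or (ii). So the trichotomy follows from Theorem \ref{th:main}(b). By \eqref{eq:con} and the Cauchy--Schwarz inequality, the kinetic energy is at least $\ell^2/(2M_pR^2+2m|q|^2)$. Hence, whenever $|q|>R$,
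$$
E_0\ge E_p+\frac{\ell^2}{2(M_pR^2+m|q|^2)}-\frac{mM_p}{|q|-R}.
$$
Under \eqref{eq:hill}, this inequality fails for $|q|=2R$ and for $|q|>R+mM_p/(E_p-E_0)$. So $q$ stays in a compact subset of $\cQ$.
\end{proof}

Condition \eqref{eq:hill} is met, for instance, by a planet sufficiently close to its state of least energy, with a companion on a wide, nearly circular orbit. With more bodies the final states are of a different nature.

\begin{corollary}\label{cor:three}
Let $N\ge2$ and $b\ge0$. Every locked state with $J_*\ne0$ and $\min\vr_*>0$ is unstable. More precisely, there is $\eta>0$, and there are initial states arbitrarily close to it and with the same $M$ and $\ell$, from which no weak solution satisfies $d(t)\le\eta$ for a.e.\ $t\in(0,t_\star)$.
\end{corollary}

\begin{proof}
Take the initial states of Lemma \ref{lem:mo}, so that $E_0<E_*$. Suppose that $d\le\eta$ a.e., with $\eta$ small. Then $t_\star=\infty$. Theorem \ref{th:lim} gives a locked state within distance $\eta$ of the given one, with the same $\ell$ and with energy at most $E_0$. By the H\"older bound in Lemma \ref{lem:reg}, its density is uniformly close to $\vr_*$, and hence positive. It therefore defines a zero of $\cM$ near $z_*$. By Lemma \ref{lem:loj} its energy equals $E_*$, a contradiction.
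\end{proof}

\end{document}
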